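\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.0cm]{geometry}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Lr}{\mathfrak{L}_{\rm ring}}
\newcommand{\Lv}{\mathfrak{L}_{\rm val}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Sent}{\mathrm{Sent}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\mred}{\leq_{\rm m}}
\newcommand{\FF}{\mathbb{F}}
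\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

\title[Henselian valued fields of arbitrary characteristic]{Existential and universal theories of henselian valued fields of arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anscombe and Fehm showed that the existential consequences of a theory $R$ of fields are many-one equivalent to the existential theory of the equicharacteristic henselian valued fields whose residue field is a model of $R$.
We remove the assumption of equal characteristic, without any bound on the ramification, and prove the same for universal sentences.
We also show that the variant with a distinguished uniformizer does not extend, and we identify its replacement for perfect residue fields of characteristic $p$.
\end{abstract}
\maketitle

\section{Introduction}

\noindent
In equal characteristic, the existential sentences true in a henselian nontrivially valued field can be read off from its residue field \cite{AF16}.
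Anscombe and Fehm \cite[Theorem 1.1]{AF} made this uniform and effective.
For every theory $R$ of fields, they gave a many-one equivalence between the existential consequences of $R$ and the existential sentences true in all such valued fields with residue field a model of $R$.
Their equivalence respects the number of quantifiers.
It also holds with a distinguished uniformizer under the following consequence of resolution of singularities, taken from \cite{ADF}:
\begin{enumerate}
\item[(R4)] If $K$ is a large field and $F/K$ carries a valuation that is trivial on $K$ and has residue field $K$, then $K$ is existentially closed in $F$.
\end{enumerate}

Their proof produces an \emph{elimination}, which replaces an existential sentence by an equivalent sentence about the residue field.
In mixed characteristic there is no elimination, as $\QQ_p$ and $\QQ_p(\sqrt p)$ show.
One does exist for unramified fields \cite{ADJ}, again with control of the number of quantifiers \cite{AF26}.
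For a fixed finite ramification index, Anscombe, Dittmann and Jahnke \cite[Theorem 5.11]{ADJ} obtain a many-one equivalence after expanding the residue field.
An example of Dittmann \cite{Dit} shows that the pure residue field does not suffice there.
See also \cite{DF} for the completions of a global field.
In all of these results the ramification is bounded.

We show that the equivalence of Anscombe and Fehm nevertheless holds for the class of \emph{all} henselian nontrivially valued fields, with the pure residue field.
The following theorem is proven in Section \ref{proof:main}.

\begin{theorem}\label{thm:main}
Let $R$ be a theory of fields in the language of rings and let $S$ be a computable set of primes.
Let $\mathcal K$ be the class of henselian nontrivially valued fields with residue field a model of $R$ that are equicharacteristic or have residue characteristic in $S$.
\begin{enumerate}[$(a)$]
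\item The set of existential consequences of $R$ is many-one equivalent to the set of existential sentences true in all members of $\mathcal K$.
\item The set of universal consequences of $R$ is many-one equivalent to the set of universal sentences true in all members of $\mathcal K$.
\item Both sides may be restricted to finite conjunctions of prenex sentences with at most $n$ quantifiers each: in $(a)$ for every $n$, and in $(b)$ for every $n\neq1$.
\end{enumerate}
The reductions do not depend on $R$.
\end{theorem}

For $S=\emptyset$ this contains parts (a) and (c) of \cite[Theorem 1.1]{AF}.
If $S$ is the set of all primes, no assumption on the characteristic remains.
The exception $n=1$ is necessary (Remark \ref{rem:one}).

The idea is to attach two sentences $\varphi^-$ and $\varphi^+$ about the residue field to an existential sentence $\varphi$.
The first says that $\varphi$ holds in all valued fields under consideration with that residue field, and the second says that it holds in one of them.
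We show that both exist, are existential, and can be computed.
Although infinite and wild ramification are allowed, the construction shows that a bounded amount of ramification suffices for any given sentence:

\begin{theorem}\label{thm:bounded}
From an existential sentence $\varphi$ in the language of valued fields one can compute a number $N$ with the following property.
If $\varphi$ holds in some valued field with residue field $k$, then $\varphi$ holds in $k(\!(t)\!)$, or else $0<{\rm char}(k)\leq N$ and $\varphi$ holds in a complete discretely valued field of characteristic zero with residue field $k$ and absolute ramification index at most $N$.
Moreover, both the existential and the universal theory of the class of all non-archimedean local fields are decidable.
\end{theorem}

Two further equivalences hold in equal characteristic: one for boolean combinations of existential sentences \cite[Remark 3.20]{AF}, and the conditional one with a uniformizer.
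One would like to extend these as well, but both become false (Example \ref{ex:fail}).
What appears instead is the universal-existential theory of the residue field, as we prove in Section \ref{proof:AE}:

\begin{theorem}\label{thm:AE}
Let $R$ be a theory of fields of characteristic $p>0$, and let $R_{\forall\exists}$ be the set of its universal-existential consequences.
\begin{enumerate}[$(a)$]
\item $R_{\forall\exists}$ is many-one reducible to the set of boolean combinations of existential sentences true in all henselian nontrivially valued fields with residue field a model of $R$.
\end{enumerate}
Suppose that all models of $R$ are perfect.
Let $\Sigma$ be the existential theory of the henselian valued fields with distinguished uniformizer and residue field a model of $R$, and let $\Sigma^e$ be that of the equicharacteristic ones among them.
\begin{enumerate}[$(a)$]
\setcounter{enumi}{1}
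\item $\Sigma$ is Turing equivalent to the disjoint union $\Sigma^e\oplus R_{\forall\exists}$.
\item If {\rm(R4)} holds, then $\Sigma$ is many-one equivalent to $R_{\forall\exists}$.
\end{enumerate}
\end{theorem}

We do not remove the hypothesis (R4) from \cite[Theorem 1.1(b)]{AF}.
It enters this paper only in Theorem \ref{thm:AE}(c), through that result.

\section{Lower and upper eliminations}

\noindent
This section contains the formal part of the argument.

\subsection{Notation and definitions}
We follow the conventions of \cite{AF}.
Thus $\Lr$ is the language of rings, $\Lv$ is the three-sorted language of valued fields, and $\Lv(\varpi)$ has an extra constant.
A valued field $(K,v)$ has valuation ring $\mathcal O_v$, value group $vK$ and residue field $Kv$.
A \emph{uniformizer} is an element of minimal positive value.
Existential sentences can be translated effectively between $\Lv$ and the language of rings with a predicate for $\mathcal O_v$ \cite[Remark 3.14]{AF}.

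We write $\bF$ for the theory of fields and $\iota$ for relativization to the residue field sort.
For a theory $T$ of valued fields and a theory $R\supseteq\bF$ we put $T(R)=T\cup\iota R$.
The fragment $\Sent_{\exists_n}$ consists of the positive boolean combinations of prenex existential sentences with at most $n$ quantifiers.
Each member of $\Sent_{\exists_n}(\Lr)$ can be rewritten effectively as a conjunction of such prenex sentences.

\begin{definition}
Let $T$ be a theory of valued fields and let $\varphi$ be a sentence.
An $\Lr$-sentence $\varphi^-$ is a \emph{lower elimination} of $\varphi$ for $T$ if, for every field $k$,
$$
k\models\varphi^-\iff\text{every }(K,v)\models T\text{ with }Kv\equiv k\text{ satisfies }\varphi .
$$
An \emph{upper elimination} $\varphi^+$ is defined in the same way, with ``some'' in place of ``every''.
\end{definition}

The next lemma only restates the definition.

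\begin{lemma}\label{lem:formal}
Let $R$ be a theory of fields.
\begin{enumerate}[$(a)$]
\item If $\varphi^-$ is a lower elimination, then $T(R)\models\varphi$ if and only if $R\models\varphi^-$.
\item If $\varphi^+$ is an upper elimination, then $T(R)\models\neg\varphi$ if and only if $R\models\neg\varphi^+$.
\item If every field is the residue field of a model of $T$, then $R\models\psi$ if and only if $T(R)\models\iota\psi$.
\end{enumerate}
\end{lemma}

\subsection{Counting quantifiers}
Part (a) of the following lemma is the usual separation argument, as in \cite[Proposition 2.18]{AF}.

\begin{lemma}\label{lem:search}
\begin{enumerate}[$(a)$]
\item Let $T$ be a theory, and let $\Phi$ be a set of sentences that contains $\top,\bot$ and is closed under $\wedge,\vee$.
Let $\theta$ be a sentence such that, for all $M,M'\models T$, the conditions $M\models\theta$ and $\Th(M)\cap\Phi\subseteq\Th(M')$ imply $M'\models\theta$.
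Then $\theta$ is equivalent modulo $T$ to a member of $\Phi$.
\item Let $\theta$ be an existential $\Lr$-sentence.
Suppose that every field satisfying $\theta$ has a subfield generated by $n$ elements that satisfies $\theta$.
Then $\theta$ is equivalent modulo $\bF$ to a prenex existential sentence with $n$ quantifiers.
\end{enumerate}
In both cases the equivalent sentence can be computed from $\theta$, given in $(a)$ enumerations of $T$ and $\Phi$.
\end{lemma}

\begin{proof}
For (a), compactness shows that each $M\models T\cup\{\theta\}$ satisfies some $\alpha_M\in\Phi$ with $T\models\alpha_M\to\theta$.
By compactness again, $\theta$ is equivalent to a finite disjunction of the $\alpha_M$.

For (b), let $b_1,\dots,b_n$ generate a field that satisfies $\theta$.
Then the quantifier-free type of $\underline b$ implies $\theta$ modulo $\bF$, and hence so does a single formula $\alpha(\underline x)$ in it.
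Therefore $\theta$ is equivalent to a finite disjunction of sentences $\exists\underline x\,\alpha(\underline x)$, and the quantifiers can be moved to the front.

For the last assertion, search through all proofs.
\end{proof}

The use of the ruled residue theorem in the next proof is taken from \cite[Section 4]{AF26}.

\begin{lemma}\label{lem:generators}
Let $(E,v)$ be a valued field that is generated as a field by $n$ elements, and let $\theta$ be an existential $\Lr$-sentence true in $Ev$.
Then $\theta$ holds in a subfield of $Ev$ generated by $n$ elements, except possibly when $n=1$ and $Ev$ is a rational function field $\FF_q(u)$.
\end{lemma}

\begin{proof}
The case $n=0$ is clear.
By the Abhyankar inequality, $Ev$ has transcendence degree $d\leq n$ over its prime field.
Suppose that $d<n$.
The sentence $\theta$ holds in a finitely generated subfield of $Ev$.
That subfield is separably generated over the prime field, and so it is generated by $d+1\leq n$ elements.

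Suppose that $d=n$, and let $E_0$ be generated by the first $n-1$ generators.
Then $Ev/E_0v$ is transcendental, so $E/E_0$ is a simple transcendental extension.
By the ruled residue theorem \cite{Ohm}, $Ev=k'(u)$ with $k'/E_0v$ finite and $u$ transcendental over $k'$.
If $k'$ is infinite, then it is existentially closed in $k'(u)$, and the previous argument applies to $k'$.
If $k'$ is finite, we are in the exceptional case.
\end{proof}

Note that a prenex existential $\Lv$-sentence with $n$ quantifiers that holds in $(K,v)$ already holds in a valued subfield generated by $n$ elements, because $v$ and $\res$ are surjective.

\section{Henselian valued fields of arbitrary characteristic}

\noindent
Let $\bH'$ be the theory of henselian nontrivially valued fields.
For a computable set $S$ of primes, let $\bH'_S$ be its extension by the axioms $\iota(p=0)\to p=0$ for all primes $p\notin S$.
Let $\bU_p$ be the theory of henselian valued fields of characteristic zero with uniformizer $p$.

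For a field $k$ of characteristic $p$ we write $C(k)$ for its Cohen field, the complete discretely valued model of $\bU_p$ with residue field $k$.
By Cohen's structure theory, every complete discretely valued field of characteristic zero with residue field $k$ is obtained from a copy of $C(k)$ by adjoining a root of an Eisenstein polynomial \cite[\S29]{Mat}.

\subsection{Equicharacteristic and unramified fields}
We start from two known results.

\begin{fact}[{\cite[Proposition 3.25]{AF}}]\label{fact:equi}
From an existential $\Lv$-sentence $\varphi$ one can compute an existential $\Lr$-sentence $\epsilon\varphi$ with $\bH'_\emptyset\models\varphi\leftrightarrow\iota\epsilon\varphi$.
If $\varphi$ lies in $\Sent_{\exists_n}$, then so does $\epsilon\varphi$.
\end{fact}

\begin{fact}[{\cite[Section 4]{AF26}, following \cite{ADJ}}]\label{fact:unram}
Let $(D,u)$ be a valued field of characteristic zero with value group $\ZZ$ and uniformizer $p$.
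Let $(K,v),(L,w)\models\bU_p$ be extensions of $(D,u)$ with $Kv/Du$ separable.
If $\Th_\exists(Kv)\subseteq\Th_\exists(Lw)$ with constants for $Du$, then $\Th_\exists(K,v)\subseteq\Th_\exists(L,w)$ with constants for $D$.
\end{fact}

\begin{lemma}\label{lem:epsp}
From a prime $p$ and an existential $\Lv$-sentence $\varphi$ one can compute an existential $\Lr$-sentence $\epsilon_p\varphi$ with $\bU_p\models\varphi\leftrightarrow\iota\epsilon_p\varphi$.
If $\varphi$ lies in $\Sent_{\exists_n}$, then so does $\epsilon_p\varphi$.
\end{lemma}

\begin{proof}
This is essentially contained in \cite[Section 4]{AF26}, where the language is one-sorted.
By Fact \ref{fact:unram} with $D=\QQ$ and Lemma \ref{lem:search}(a), every existential $\varphi$ is equivalent modulo $\bU_p$ to $\iota\theta$ for some existential $\theta$.

Now let $\varphi\in\Sent_{\exists_n}$, and let $(K,v),(L,w)\models\bU_p$ with $(K,v)\models\varphi$ and $\Th_{\exists_n}(Kv)\subseteq\Th_{\exists_n}(Lw)$.
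By Lemma \ref{lem:search}(a) it suffices to show that $(L,w)\models\varphi$, and for this we may assume that $\varphi$ is prenex.
Then $\varphi$ holds in a subfield $E\subseteq K$ generated by $n$ elements.
The henselization of $E$ is a model of $\bU_p$, so $Ev\models\theta$.

Apply Lemma \ref{lem:generators}.
A subfield of $Kv$ generated by $n$ elements embeds into an elementary extension of $Lw$, since the quantifier-free type of its generators is finitely satisfiable in $Lw$.
In the exceptional case, sentences with one quantifier show that $Lw$ contains $\FF_q$ and is infinite, so $\FF_q(u)$ also embeds into an elementary extension of $Lw$.
In both cases $Lw\models\theta$.
\end{proof}

\subsection{Lower eliminations}

\begin{lemma}\label{lem:lift}
Let $(K,v)$ be henselian of mixed characteristic $(0,p)$, and let $D\subseteq K$ be a subfield with $vD=\ZZ v(p)$.
Let $k_0\subseteq Kv$ be a finitely generated separable extension of $Dv$.
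Then $K$ has a subfield $K_0\supseteq D$ with $(K_0,v)\models\bU_p$ and $K_0v=k_0$.
\end{lemma}

\begin{proof}
Lift a separating transcendence basis of $k_0/Dv$ to a tuple $\underline z$ in $K$.
Then $D(\underline z)$ carries the Gauss valuation, so its value group is $vD$.
Pass to its henselization inside $K$, and lift a primitive element of the remaining finite separable residue extension by Hensel's lemma.
This last extension has degree equal to its residue degree, so the value group is unchanged.
\end{proof}

\begin{proposition}\label{prop:lower}
From an existential $\Lv$-sentence $\varphi$ one can compute an existential lower elimination $\varphi^-$ for $\bH'_S$.
If $\varphi$ lies in $\Sent_{\exists_n}$, then so does $\varphi^-$.
If $k\not\models\varphi^-$, then $\varphi$ fails in $k(\!(t)\!)$, or else ${\rm char}(k)\in S$ and $\varphi$ fails in $C(k)$.
\end{proposition}

\begin{proof}
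Every model of $\bH'$ of residue characteristic zero satisfies $\iota\epsilon\varphi\to\varphi$.
By compactness and a search through proofs, we find a finite set $P$ of primes with
\begin{equation}\label{eq:P}
\bH'\models\Big(\iota\epsilon\varphi\wedge\bigwedge_{p\in P}\iota(p\neq0)\Big)\to\varphi .
\end{equation}
Put
$$
\varphi^-:=\epsilon\varphi\wedge\bigwedge_{p\in P\cap S}\big(p\neq0\vee\epsilon_p\varphi\big).
$$
The last two assertions follow from Fact \ref{fact:equi} and Lemma \ref{lem:epsp}.

It remains to show that $(K,v)\models\varphi$ whenever $(K,v)\models\bH'_S$ and $Kv\models\varphi^-$.
In equal characteristic this is Fact \ref{fact:equi}.
Otherwise the residue characteristic $p$ lies in $S$, and by \eqref{eq:P} we may assume that $p\in P$.
Then $\epsilon_p\varphi$ holds in $Kv$, and hence in a finitely generated subfield $k_0$.
Lemma \ref{lem:lift} with $D=\QQ$ gives a valued subfield $K_0\models\bU_p$ with residue field $k_0$.
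So $\varphi$ holds in $K_0$, and therefore in $K$.
\end{proof}

\subsection{Upper eliminations}
Here we need Kuhlmann's theory of tame fields.
A henselian valued field of residue characteristic $p$ is \emph{tame} if and only if its value group is $p$-divisible, its residue field is perfect, and it has no proper immediate algebraic extension \cite[Theorem 3.2]{Kuh16}.

\begin{fact}[{\cite[Lemma 3.7 and Theorem 1.4]{Kuh16}}]\label{fact:tame}
Let $(L,v)$ be tame and let $L_0\subseteq L$ be a subfield.
\begin{enumerate}[$(a)$]
\item If $L_0$ is relatively algebraically closed in $L$ and $Lv/L_0v$ is algebraic, then $L_0$ is tame, $L_0v=Lv$, and $vL/vL_0$ is torsion-free.
\item If $L_0$ is tame, $L_0v\preceq_\exists Lv$ and $vL_0\preceq_\exists vL$, then $(L_0,v)\preceq_\exists(L,v)$.
\end{enumerate}
\end{fact}

The way we use this fact to reach a discrete valuation follows the method of \cite{Kuh04a}.

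\begin{lemma}\label{lem:discrete}
Let $\varphi$ be an existential sentence true in a valued field $(K,v)$ of mixed characteristic $(0,p)$.
Then $\varphi$ holds in a complete discretely valued field of characteristic zero whose residue field embeds into $Kv$.
\end{lemma}

\begin{proof}
We may assume that $K$ is henselian.
By Zorn's lemma, choose an algebraic extension $L/K$ that is maximal subject to $Lv/Kv$ being purely inseparable.
Then $L$ has no proper immediate algebraic extension.
If $v(a)\notin\ell\,vL$ for a prime $\ell$, then adjoining $a^{1/\ell}$ does not change the residue field, so $vL$ is divisible.
If the residue of a unit $a$ is not a $p$-th power, then adjoining $a^{1/p}$ extends the residue field purely inseparably, so $Lv$ is perfect.
Thus $L$ is tame.

Let $Z\subseteq L$ lift a transcendence basis of $Lv/\FF_p$, and let $L_0$ be the relative algebraic closure of $\QQ(Z)$ in $L$.
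By Fact \ref{fact:tame}(a), $L_0$ is tame, it has residue field $Lv$, and its value group is divisible.
This group is nontrivial, so it is existentially closed in $vL$.
By Fact \ref{fact:tame}(b), $\varphi$ holds in $L_0$.

Hence $\varphi$ holds in a finite extension $E\subseteq L_0$ of $\QQ(Z_0)$ for some finite $Z_0\subseteq Z$.
The field $\QQ(Z_0)$ carries the Gauss valuation, so $vE\cong\ZZ$ and $Ev$ is finitely generated.
As $Ev\subseteq Lv$, a power of the Frobenius embeds $Ev$ into $Kv$.
The completion of $E$ is as required.
\end{proof}

\begin{lemma}\label{lem:theta}
From an existential $\Lv$-sentence $\varphi$, a prime $p$ and a number $e\geq1$ one can compute an existential $\Lr$-sentence $\theta_{p,e}$ with the following property.
A field $k$ satisfies $\theta_{p,e}$ if and only if ${\rm char}(k)=p$ and $\varphi$ holds in $C(k)[X]/(f)$ for some Eisenstein polynomial $f$ of degree $e$.
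\end{lemma}

\begin{proof}
Let $(K,v)\models\bU_p$, and let $\pi$ be a root of an Eisenstein polynomial $f$ of degree $e$ over $K$.
Identify $K(\pi)$ with $K^e$ by means of the basis $1,\pi,\dots,\pi^{e-1}$.
The ring operations are given by polynomials in the coordinates and the coefficients of $f$.
Since $v(\pi)=v(p)/e$ and $v(p)$ is minimal positive in $vK$, the valuation ring of $K(\pi)$ corresponds to $\mathcal O_v^e$.

Write $\varphi$ in the one-sorted language, express it in these coordinates, and quantify existentially over the coefficients of $f$.
The result is an existential sentence $\varphi^{(e)}$ which holds in $K$ if and only if $\varphi$ holds in $K[X]/(f)$ for some such $f$.
Take $\theta_{p,e}:=(p=0)\wedge\epsilon_p\varphi^{(e)}$.
\end{proof}

\begin{proposition}\label{prop:upper}
From an existential $\Lv$-sentence $\varphi$ one can compute a number $N$ such that
$$
\varphi^+:=\epsilon\varphi\vee\bigvee_{p\in S,\ p\leq N}\ \bigvee_{e\leq N}\theta_{p,e}
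$$
is an upper elimination for $\bH'_S$.
If $\varphi$ is prenex with at most $n$ quantifiers and $n\geq2$, then one can compute a prenex existential sentence with $n$ quantifiers that is equivalent to $\varphi^+$ modulo $\bF$.
\end{proposition}

\begin{proof}
Let $(K,v)\models\bH'_S\cup\{\varphi\}$.
If $K$ is equicharacteristic, then $Kv\models\epsilon\varphi$.
Otherwise the residue characteristic $p$ lies in $S$.
By Lemma \ref{lem:discrete} and Cohen's structure theory, some $\theta_{p,e}$ then holds in a field that embeds into $Kv$, and hence in $Kv$.
By compactness there is an $N$ with
$$
\bH'_S\models\varphi\to\iota\varphi^+ ,
$$
and we find one by a search through proofs.
Conversely, if $k\models\varphi^+$, then $\varphi$ holds in $k(\!(t)\!)$, or else ${\rm char}(k)\in S$ and $\varphi$ holds in a totally ramified finite extension of $C(k)$.
These are models of $\bH'_S$ with residue field $k$.
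So $\varphi^+$ is an upper elimination.

Now let $\varphi$ be prenex with at most $n$ quantifiers, and let $k\models\varphi^+$.
Choose $(K,v)\models\bH'_S\cup\{\varphi\}$ with $Kv=k$, and a subfield $E\subseteq K$ generated by $n$ elements in which $\varphi$ holds.
Then $E$ has an extension that is a model of $\bH'_S$ with residue field $Ev$: its henselization if $v$ is nontrivial on $E$, and $E(\!(t)\!)$ otherwise.
Hence $Ev\models\varphi^+$.
Since $n\geq 2$, Lemma \ref{lem:generators} shows that the hypothesis of Lemma \ref{lem:search}(b) holds for $\varphi^+$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:bounded}}\label{proof:main}
The class $\mathcal K$ is axiomatized by $\bH'_S(R)$.
In each part of Theorem \ref{thm:main}, the reduction from fields to valued fields is $\iota$, by Lemma \ref{lem:formal}(c).
For the other direction, send an existential sentence $\varphi$ to $\varphi^-$, and send a universal sentence, written as $\neg\varphi$, to the universal form of $\neg\varphi^+$.
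These maps are many-one reductions by Lemma \ref{lem:formal}(a,b) and Propositions \ref{prop:lower} and \ref{prop:upper}.
The statements on quantifiers in these propositions give (c), where universal sentences are treated one conjunct at a time.
For $n=0$ the universal and the existential case coincide.

For Theorem \ref{thm:bounded}, let $S$ be the set of all primes.
Every valued field embeds into a model of $\bH'$ with the same residue field, so the number $N$ from Proposition \ref{prop:upper} is as required.
If $k$ is finite, then $k(\!(t)\!)$ and the finite extensions of $C(k)$ are local fields.
Thus $\varphi$ holds in every non-archimedean local field if and only if $\varphi^-$ holds in every finite field.
Likewise, $\varphi$ holds in some non-archimedean local field if and only if $\varphi^+$ holds in some finite field.
Both conditions are decidable, because the theory of finite fields is decidable \cite{Ax}.
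\qed

\begin{remark}\label{rem:one}
If $S$ contains a prime $p$, then the universal case of Theorem \ref{thm:main}(c) fails for $n=1$.
For a prime $\ell$, put $q=p^\ell$ and choose a monic $f\in\ZZ[X]$ of degree $\ell$ that is irreducible modulo $p$.
Consider the sentence
$$
\exists x\,\big(p\neq0\wedge v(x)\geq0\wedge v(f(x))=v(p)\wedge v(f(x)^q-p^{q-1}f(x))=v(p^q)\big).
$$
In residue characteristic $p$, it says that the residue of $x$ is a root of $f$ and that $f(x)/p$ is a unit with residue outside $\FF_q$.
By Hensel's lemma in $C(k)$, it holds in some valued field with residue field $k$ of characteristic $p$ if and only if $k\supsetneq\FF_q$.

For a set $Z$ of primes, let $R_Z$ be the common theory of $\FF_p(u)$, of all fields $\FF_{p^\ell}$ with $\ell$ prime, and of the fields $\FF_{p^\ell}(u)$ with $\ell\in Z$.
Then $Z$ can be computed from the universal consequences of $\bH'_S(R_Z)$ with one quantifier.
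However, the prenex universal consequences of $R_Z$ with one quantifier do not depend on $Z$, since an element of $\FF_q(u)$ generates either a subfield of $\FF_q$ or a copy of $\FF_p(u)$.
So the equivalence fails for all but countably many $Z$.
\end{remark}

\section{Boolean combinations and uniformizers}

\noindent
In this section we fix a prime $p$ and a theory $R$ of fields of characteristic $p$.
Let $\bH^\varpi$ be the theory of henselian valued fields with uniformizer $\varpi$, and let $\bH^{e,\varpi}$ be the theory of its equicharacteristic models.

\subsection{Naming elements of the residue field}
It is known that wild ramification can make elements of the residue field definable, see \cite{Dit,ADJ}.
We need a single formula that does this for all tuples.

\begin{lemma}\label{lem:delta}
From $m\geq1$ one can compute an existential $\Lv$-formula $\delta(x_1,\dots,x_m)$, in variables of the residue field sort, with the following property.
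For every field $k$ of characteristic $p$ and every $\underline a\in k^m$, there is a complete discretely valued field with residue field $k$ in which $\delta$ defines $\{\underline a\}$.
\end{lemma}

\begin{proof}
Put $n_i=p^2(m+1)+pi+1$ and $M=n_m+1$, and let $q\geq M$ be a power of $p$.
Let $\delta(\underline x)$ say that there are $\pi\neq0$ with $v(\pi)>0$ and $y_1,\dots,y_m\in\mathcal O_v$ with $\res(y_i)=x_i$ such that
\begin{equation}\label{eq:delta}
v\Big(p-\pi^q\big(1+\pi^p+\sum_i y_i^q\pi^{n_i}\big)\Big)\geq(q+M)\,v(\pi).
\end{equation}
Let $W$ be the valuation ring of $C(k)$, choose lifts $\alpha_i\in W$ of the $a_i$, and put
$$
U=1+X^p+\sum_i\alpha_i^qX^{n_i},\qquad \mathcal O=W[\![X]\!]/(p-X^qU).
$$
Then $\mathcal O$ is a complete discrete valuation ring with uniformizer $X$ and residue field $k$, and its fraction field satisfies $\delta(\underline a)$.

Suppose that $\pi$ and $\underline y$ witness $\delta(\underline b)$ in this field.
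Then $qv(\pi)=v(p)=qv(X)$, so $\pi=cX$ for a unit $c$.
Dividing by $\pi^q$ in \eqref{eq:delta} gives
$$
c^{-q}U=1+\pi^p+\sum_i y_i^q\pi^{n_i}\qquad\text{in }\mathcal O/(X^M)=k[X]/(X^M).
$$
In this ring, the $q$-th power of an element is the $q$-th power of its constant term.
Hence $y_i^q=b_i^q$, and comparing constant terms shows that $c^q=1$.
For $d=\pi-X$ we obtain
$$
d^p=\sum_i\big(a_i^qX^{n_i}-b_i^q\pi^{n_i}\big).
$$
The right-hand side is divisible by $X^{n_1}$, and $n_1<M$.
So $d$ is divisible by $X^{p(m+1)}$.
Since $n_i-1+p(m+1)\geq M$, it follows that $\pi^{n_i}=X^{n_i}$ for all $i$.
Therefore $d^p=\sum_i(a_i^q-b_i^q)X^{n_i}$.
Only exponents divisible by $p$ occur in $d^p$, whereas $n_i\equiv1\bmod p$.
Thus $\underline a=\underline b$.
\end{proof}

\begin{lemma}\label{lem:digits}
If all models of $R$ are perfect, then $R_{\forall\exists}\mred\bH^\varpi(R)_\exists$.
\end{lemma}

\begin{proof}
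Let $\psi=\forall x_1,\dots,x_m\,\theta(\underline x)$ with $\theta$ existential, and put $q=p^m$.
Let $\psi'$ be the existential sentence saying that either $v(p)\neq v(\varpi)$, or there are $y_0,\dots,y_m\in\mathcal O_v$ with
\begin{equation}\label{eq:digits}
\varpi\equiv\sum_{i=0}^m y_i^q\,p^{i+1}\pmod{p^{m+2}}
\end{equation}
such that the residue field satisfies $\theta(\res(y_1),\dots,\res(y_m))$.

In a model of $\bH^\varpi(R)$ with $v(p)=v(\varpi)$, the congruence \eqref{eq:digits} can be solved one digit at a time, because the residue field is perfect.
The residues of the $y_i$ are uniquely determined, since $y^q$ modulo $p^{m+1}$ depends only on $\res(y)$.
Every tuple in $k^m$ arises in this way from a suitable uniformizer of $C(k)$.
So $R\models\psi$ if and only if $\bH^\varpi(R)\models\psi'$.
\end{proof}

\subsection{Finite ramification}
Let $\bT_e$ be the theory of henselian valued fields of characteristic zero, with perfect residue field of characteristic $p$, in which $v(p)$ is $e$ times the minimal positive value.
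We use the following results.

\begin{fact}\label{fact:finite}
\begin{enumerate}[$(a)$]
\item The complete theory of a henselian valued field of residue characteristic zero is determined by the theories of its residue field and value group. The same holds for models of $\bT_1$ \cite[Sections 5 and 7]{vdD}.
\item If $(K,v)\subseteq(L,v)$ are models of $\bT_e$ with $vK=vL$ and $Kv\preceq_\exists Lv$, then $(K,v)\preceq_\exists(L,v)$ \cite[Theorem 5.14]{ADJ}.
\item Any extensions of the value group and of the residue field of a valued field are realized together by an extension of that valued field \cite[Theorem 2.14]{Kuh04b}.
\item The theory of ordered abelian groups is decidable \cite{Gur}.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:finite}
From $e\geq1$ and an existential $\Lv(\varpi)$-sentence $\varphi$ one can compute a universal-existential $\Lr$-sentence $\psi_e$ with the following property.
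A perfect field $k$ of characteristic $p$ satisfies $\psi_e$ if and only if $(K,v,t)\models\varphi$ for every $(K,v)\models\bT_e$ with $Kv\equiv k$ and every uniformizer $t$ of $K$.
\end{lemma}

\begin{proof}
We first show that every $(K,v)\models\bT_e$ is elementarily equivalent to an Eisenstein extension of degree $e$ of a model of $\bT_1$.
We may assume that $K$ is $\aleph_1$-saturated.
Let $w$ be the finest proper coarsening of $v$.
By saturation, $Kw$ is a complete discretely valued field of characteristic zero, so $Kw=C(Kv)(\pi)$ for a root $\pi$ of an Eisenstein polynomial of degree $e$.
By Fact \ref{fact:finite}(a), the field $K$ is elementarily equivalent to the Hahn series field
$$
Kw(\!(wK)\!)=C(Kv)(\!(wK)\!)(\pi).
$$
With the composite valuations, this is a model of $\bT_e$, and $C(Kv)(\!(wK)\!)$ is a model of $\bT_1$.
For a prime $\ell>e$ different from $p$, the formula $\exists y\,(y^\ell=1+px^\ell)$ defines the valuation ring in every model of $\bT_e$.
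So the elementary equivalence is one of valued fields.

As in the proof of Lemma \ref{lem:theta}, we can write down an $\Lv$-sentence $\chi$ which says, in a model of $\bT_1$, that $\varphi$ holds in every Eisenstein extension of degree $e$ for every choice of uniformizer.
By Fact \ref{fact:finite}(a) and Lemma \ref{lem:search}(a), we can compute $\Lr$-sentences $\alpha_j$ and sentences $\beta_j$ about the value group with
$$
\bT_1\models\chi\leftrightarrow\bigwedge_j(\iota\alpha_j\vee\beta_j).
$$
Let $\psi_e$ be the conjunction of those $\alpha_j$ for which $\beta_j$ fails in some ordered abelian group with a minimal positive element.
It can be computed by Fact \ref{fact:finite}(d).
By Fact \ref{fact:finite}(c), every such group occurs together with every perfect field of characteristic $p$ in a model of $\bT_1$.
Hence $\psi_e$ has the stated property.

It remains to make $\psi_e$ universal-existential.
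Let $k,l$ be perfect of characteristic $p$ with $l\models\psi_e$ and $\Th_{\forall\exists}(l)\subseteq\Th_{\forall\exists}(k)$.
By Lemma \ref{lem:search}(a), it suffices to show that $k\models\psi_e$.
So let $(K,v)\models\bT_e$ with $Kv\equiv k$, and let $t$ be a uniformizer.
The inclusion of theories gives a field $l'\equiv l$ with $Kv\preceq_\exists l'$, see \cite[Lemma 3.1]{AF24}.
By Fact \ref{fact:finite}(c) there is a henselian extension $L$ of $K$ with value group $vK$ and residue field $l'$.
Then $(L,v,t)\models\varphi$, and Fact \ref{fact:finite}(b) gives $(K,v,t)\models\varphi$.
\end{proof}

\subsection{Infinite ramification}
Let $\bH^\varpi_\infty$ be the extension of $\bH^\varpi$ by the axioms $v(p)>e\,v(\varpi)$ for all $e\geq1$.
Its models include the equicharacteristic ones of characteristic $p$.
The next lemma reduces the general case to these.

\begin{lemma}\label{lem:infinite}
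From an existential $\Lv(\varpi)$-sentence $\varphi$ one can compute an existential $\Lv(\varpi)$-sentence $\varphi'$ such that, for every theory $R$ of fields of characteristic $p$,
$$
\bH^\varpi_\infty(R)\models\varphi\iff\bH^{e,\varpi}(R)\models\varphi'.
$$
\end{lemma}

\begin{proof}
In models of $\bH^\varpi$ the formula $\exists z\,(z^2+z=\varpi x^2)$ defines $\mathcal O_v$, and $x\notin\mathcal O_v$ holds if and only if $\varpi xy=1$ for some $y\in\mathcal O_v$.
So we may assume that $\varphi$ is an existential $\Lr(\varpi)$-sentence, cf.\ \cite[Section 3]{AF26}.

Let $\bU_p^\varpi$ be the theory of models of $\bU_p$ in which $\varpi$ is a unit whose residue $\bar\varpi$ is not a $p$-th power.
In such a model, $D=\QQ(\varpi)$ carries the Gauss valuation, and the residue field is separable over $\FF_p(\bar\varpi)$.
By Fact \ref{fact:unram} and Lemma \ref{lem:search}(a), we can compute an existential $\Lr(\varpi)$-sentence $\varphi^\infty$ such that a model of $\bU_p^\varpi$ satisfies $\varphi$ if and only if its residue field, with the constant $\bar\varpi$, satisfies $\varphi^\infty$.
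Put $\varphi'=\varphi\wedge\varphi^\infty$.

Suppose that $\bH^\varpi_\infty(R)\models\varphi$, and let $(l,\bar v,\bar t)\models\bH^{e,\varpi}(R)$.
Then $l$ itself satisfies $\varphi$.
Let $t\in C(l)$ lift $\bar t$.
With the composite valuation, $(C(l),t)$ is a model of $\bH^\varpi_\infty(R)$, so it satisfies $\varphi$.
With the $p$-adic valuation it is a model of $\bU_p^\varpi$.
Hence $(l,\bar t)\models\varphi^\infty$.

Conversely, suppose that $\bH^{e,\varpi}(R)\models\varphi'$, and let $(K,v,t)\models\bH^\varpi_\infty(R)$.
If $K$ has characteristic $p$, there is nothing to prove.
Otherwise let $w$ be the coarsening of $v$ by the largest convex subgroup that does not contain $v(p)$.
This subgroup contains $v(t)$.
So $Kw$, with the valuation induced by $v$ and the residue $\bar t$ of $t$, is a model of $\bH^{e,\varpi}(R)$.
Thus $\varphi^\infty$ holds in $Kw$, and hence in a finitely generated extension $k_0\subseteq Kw$ of $\FF_p(\bar t)$.
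As a uniformizer, $\bar t$ is not a $p$-th power in $Kw$, so $k_0/\FF_p(\bar t)$ is separable.
Lemma \ref{lem:lift}, applied to $(K,w)$ and $D=\QQ(t)$, gives a subfield $K_0\models\bU_p^\varpi$ with residue field $k_0$.
So $\varphi$ holds in $(K_0,t)$, and therefore in $(K,t)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:AE}}\label{proof:AE}
For (a), send $\psi=\forall x_1,\dots,x_m\,\theta(\underline x)$, with $\theta$ existential, to
$$
\big(\exists\underline x\,\delta(\underline x)\big)\to\exists\underline x\,\big(\delta(\underline x)\wedge\iota\theta(\underline x)\big).
$$
If $R\models\psi$, then this sentence holds in all models of $\bH'(R)$.
The converse follows from Lemma \ref{lem:delta}.

For (b) and (c), note that $\Sigma=\bH^\varpi(R)_\exists$ and $\Sigma^e=\bH^{e,\varpi}(R)_\exists$.
We have $R_{\forall\exists}\mred\Sigma$ by Lemma \ref{lem:digits}, and $\Sigma^e\mred\Sigma$ via $\varphi\mapsto(p\neq0\vee\varphi)$.

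To decide whether $\varphi\in\Sigma$ with oracles for $\Sigma^e$ and $R_{\forall\exists}$, first ask whether $\varphi'\in\Sigma^e$.
If not, then $\varphi\notin\Sigma$ by Lemma \ref{lem:infinite}.
So suppose that $\varphi'\in\Sigma^e$.
The set $\Sigma^e$ depends only on the set $R_\exists$ of existential consequences of $R$; this is proven without (R4) in \cite[Section 2.4 and Lemma 3.21]{AF}.
We may therefore apply Lemma \ref{lem:infinite} to $\bF\cup R_\exists$.
By compactness there are $\theta\in R_\exists$ and $e_0\geq1$ with
\begin{equation}\label{eq:e0}
\bH^\varpi\models\big(\iota\theta\wedge v(p)>e_0\,v(\varpi)\big)\to\varphi .
\end{equation}
We find such a pair by a search through proofs, using the oracle to test whether $\theta\in R_\exists$.
Every model of $\bH^\varpi(R)$ that is not covered by \eqref{eq:e0} is a model of $\bT_e$ for some $e\leq e_0$.
By Lemma \ref{lem:finite}, we thus have $\varphi\in\Sigma$ if and only if $R\models\psi_1\wedge\dots\wedge\psi_{e_0}$.
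This proves (b).

Now assume (R4).
By \cite[Corollary 3.19(c)]{AF} we can compute an existential $\Lr$-sentence $\theta$ with $\bH^{e,\varpi}\models\varphi'\leftrightarrow\iota\theta$.
Lemma \ref{lem:infinite}, applied to $\bF\cup\{p=0,\theta\}$, shows that \eqref{eq:e0} holds for some $e_0$, which we now find without an oracle.
If $\varphi\in\Sigma$, then $\varphi'\in\Sigma^e$ and so $R\models\theta$.
Therefore
$$
\varphi\in\Sigma\iff R\models\theta\wedge\psi_1\wedge\dots\wedge\psi_{e_0},
$$
which proves (c).
\qed

\begin{example}\label{ex:fail}
Let $Z$ be a noncomputable set of primes different from $p$, and let $\Gamma$ be the additive group of $\ZZ[1/p,\,1/\ell:\ell\in Z]$.
Let $k=\overline{\FF}_p(\!(\Gamma)\!)$ be the Hahn series field, and put $R=\Th(k)$.
Then $k$ is perfect.
It has the same existential theory as $\overline{\FF}_p$, so it is decidable which boolean combinations of existential sentences follow from $R$.
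On the other hand, for a prime $\ell\neq p$, every element of $k$ is an $\ell$-th power if and only if $\ell\in Z$.
So $R_{\forall\exists}$ is undecidable.
By Theorem \ref{thm:AE}(a,b), the assumption of equal characteristic can be dropped neither from \cite[Remark 3.20]{AF} nor from \cite[Theorem 1.1(b)]{AF}, whether or not (R4) holds.
\end{example}

\end{document}
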